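\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\title{Irreducibility of Moduli Spaces of Sheaves and of Their Symplectic
Leaves on Noncommutative Ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a noncommutative rationally ruled surface with
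anticanonical curve $Q$. We prove that the stack of semistable sheaves on $X$
of a given numerical class of positive rank is irreducible or empty, for every
class and every polarization. In characteristic zero we also prove that the
stable sheaves of a given class with a given restriction to $Q$ form at most
one symplectic leaf. In rank zero this gives the irreducibility of Rains's
moduli spaces of stable linear difference and differential equations with
prescribed singularities, with no coprimality hypothesis.\bigskip
\end{abstract}

Moduli spaces of sheaves on surfaces of negative Kodaira dimension tend to be
irreducible for all values of the Chern classes. Walter \cite{W} proved this
for a birationally ruled surface with fiber class $f$ and a polarization $H$
such that $H\cdot(K+f)<0$. Yoshioka \cite{Y} has recently treated all
polarizations of elliptic ruled surfaces. Here we consider the same problem
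for the noncommutative deformations of such surfaces.

We work over an algebraically closed field $k$. A \emph{noncommutative
rationally ruled surface} $X$, in the sense of Rains \cite{R1}, is an iterated
blowup \cite{V1} of a noncommutative ruled surface \cite{V2}. These surfaces
deform commutative birationally ruled surfaces with a chosen anticanonical
curve, and that curve persists as a commutative curve $Q\subset X$. The base
of the ruling may have any genus, and $Q$ may be reducible or nonreduced. The
moduli spaces of sheaves on $X$ are Poisson, and their symplectic leaves are
the connected components of the fibers of $E\mapsto E|_Q$. A sheaf of
dimension one encodes a linear difference or differential equation, and its
restriction to $Q$ encodes the singularities of the equation
\cite[\S12]{R1}. The irreducibility of these moduli spaces of equations is
among the motivating problems of Rains's monograph \cite{R3}.

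The best general result that we know of is in \cite[\S18.6]{R3}. There Rains
adapts an argument of Markman \cite{M2} to prove irreducibility when the class
is primitive and the moduli space of stable sheaves is projective. He also
gives a version for sheaves disjoint from $Q$. He obtains the required
projectivity in rank one, and in rank zero when there are no strictly
semistable sheaves. For rank one sheaves on noncommutative planes there are
earlier connectedness theorems of Nevins and Stafford \cite{NS} and of De
Naeghel and Van den Bergh \cite{DV}. We remove both hypotheses, include the
strictly semistable sheaves in positive rank, and treat the symplectic leaves
in every rank.

Fix an ample class $H$ on $X$ and a numerical class $v=(r,c_1,\chi)$ with
$r>0$, or with $r=0$ and $c_1\neq0$. We write $\cM(v)$ for the stack of
Gieseker semistable sheaves of class $v$, and $M^s(v)$ for the moduli space of
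stable ones. A sheaf $E$ is \emph{transverse} to $Q$ if the natural map
$E(-Q)\to E$ is injective. Torsion-free sheaves are transverse.

\begin{theorem}\label{stack}
Let $X$ be a noncommutative rationally ruled surface and $H$ any ample class.
If $r>0$, then $\cM(v)$ is either empty or smooth and irreducible. If $r=0$
and $c_1\cdot Q>0$, the same is true of the open substack of stable sheaves
transverse to $Q$.
\end{theorem}

For a coherent sheaf $N$ on $Q$, let $M^s(v,N)\subset M^s(v)$ be the locus of
transverse sheaves with $E|_Q\cong N$. We allow $N=0$, which is the case of
sheaves disjoint from $Q$.

\begin{theorem}\label{leaves}
Suppose that $k$ has characteristic zero. For all $X$, $H$, $v$ and $N$, the
space $M^s(v,N)$ is either empty or irreducible. Thus two stable transverse
sheaves lie on the same symplectic leaf if and only if they have the same
numerical class and isomorphic restrictions to $Q$.
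\end{theorem}

For $r=0$, Theorem \ref{leaves} applies to the moduli spaces of stable
equations with specified singularities of \cite[\S12]{R1}. These include
differential equations on curves with regular or irregular singularities, and
ordinary, $q$- and elliptic difference equations, symmetric or not. The
parameters need not be generic. For regular singular differential equations,
the counterpart on the monodromy side is the irreducibility of tame character
varieties, for which see Shu \cite{Sh}. Theorem \ref{leaves} makes no
assertion about strictly semistable sheaves.

As in \cite{W}, we replace the moduli space by an auxiliary space carrying a
universal sheaf, and we exploit the vanishing of $\Ext^2$ forced by the
negativity of the canonical class. However, the prioritary condition
$\Ext^2(E,E(-f))=0$ of \cite{W} has no meaning on $X$, because twisting by $f$
in general changes the surface. We use a space of pairs instead.

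Let $\cS$ be the abelian category consisting of $0$ and the semistable sheaves
with the same reduced Hilbert polynomial as $v$. By Lemma \ref{bounded} below,
$\cM(v)$ is of finite type. So we can fix a sheaf $L=\cO_X(-nH)^{\oplus b}$
such that every $E$ in $\cM(v)$ is a quotient of $L$ and has $\Ext^i(L,E)=0$
for $i>0$. We say that $s\colon L\to E$ \emph{generates} $E$ if it factors
through no proper subobject of $E$ in $\cS$. This is weaker than surjectivity.
Both theorems rest on:

\begin{proposition}\label{pairs}
The pairs $(E,s)$, with $E$ in $\cM(v)$ and $s\colon L\to E$ generating, have
a fine moduli space $P$. It is a proper algebraic space, and $P\to\cM(v)$ is
smooth and surjective.
\end{proposition}

Pairs of this kind are familiar from Le Potier \cite{LP}, Joyce and Song
\cite{JS}, and Engel and Reineke \cite{ER}. They supply complete families of
semistable sheaves even when $M^s(v)$ is not complete. On such families we
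detect the presence of a given sheaf by a top Chern class. That idea is due to
Mukai \cite{Mu}, and was developed by Ellingsrud and Str\o mme \cite{ES},
Beauville \cite{B}, King and Walter \cite{KW} and Markman \cite{M1,M2}. For
Theorem \ref{leaves} we use the symplectic form of the computation, from
\cite{M1} and \cite[Theorem 4.1]{KLS}. The additional point is that the
directions normal to a leaf can be removed by a vector bundle which depends
only on $N$, even where the family leaves the leaf.

The foundations of the theory of sheaves on $X$ are due to Rains. What we take
from his work is stated in Lemmas \ref{duality}, \ref{families},
\ref{symplectic} and \ref{order}.

\section{Proof of the Theorems}

We first recall three results without proof. Write $i\colon Q\to X$ for the
inclusion and $\theta E=E(-Q)$.

\begin{lemma}[{\cite[\S\S4, 7, 9]{R1}}]\label{duality}
(i) Coherent sheaves on $X$ form a noetherian abelian category with
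finite-dimensional $\Ext$ groups. The functor $\theta$ is an autoequivalence,
and $\Ext^j(E,F)^*\cong\Ext^{2-j}(F,\theta E)$ functorially. There is a
functorial triangle
\[
\theta E\xrightarrow{\ \iota_E\ }E\longrightarrow i_*Li^*E,
\]
and $\theta$ preserves transversality.

(ii) Numerical classes are given by triples in
$\mathbf Z\oplus\NS(X)\oplus\mathbf Z$. The Euler form is given by the
commutative Riemann--Roch formula with $K=-Q$, and $\theta$ acts numerically
as the twist by $K$. The lattice $\NS(X)$ has signature $(1,\rho-1)$. The
ample classes are those in the interior of the cone dual to the effective
classes. They satisfy $H^2>0$ and $H\cdot Q>0$.
\end{lemma}

A family of surfaces will always be a family of iterated blowups of ruled
surfaces, so that numerical classes on different fibers are identified.

\begin{lemma}[{\cite[\S\S6, 9--11]{R1}; see also \cite[\S11]{R2}}]
\label{families}
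Let $\cX$ be a family of noncommutative rationally ruled surfaces over a
noetherian base, and let $H$ be ample on the fibers.

(i) For flat families of coherent sheaves, the relative $\RHom$ is a perfect
complex on the base and commutes with base change. For $n\gg0$, the members of
such a family are generated by $\cO(-nH)$ and have no higher $\Ext$ from it.

(ii) The Quot functors of a coherent sheaf, with fixed Hilbert polynomial, are
represented by projective schemes.

(iii) Harder--Narasimhan and Jordan--H\"older filtrations exist, and stability
and semistability are open conditions. Langton's theorem holds: over a
discrete valuation ring, a semistable sheaf on the generic fiber has, possibly
after a finite extension, a flat model with semistable special fiber.

(iv) The semistable sheaves of dimension one in a fixed class are bounded.
\end{lemma}

By (i) and (ii), open subsets of Quot schemes give the usual presentation of
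the stack of coherent sheaves as an algebraic stack locally of finite type.
Over $k$, this stack is smooth of dimension $-\chi(E,E)$ at any $E$ with
$\Ext^2(E,E)=0$. A set of sheaves is \emph{bounded} if it lies in a
quasi-compact open substack.

\begin{lemma}[{\cite[\S11]{R1}}]\label{symplectic}
In characteristic zero, $M^s(v,N)$ is a smooth locally closed subspace of the
algebraic space $M^s(v)$. Its tangent space at $E$ is the kernel of
$\Ext^1(E,E)\to\Ext^1_Q(N,N)$. It is symplectic, so its components have even
dimension.
\end{lemma}

Lemma \ref{duality} shows that $\theta$ preserves slope semistability and
lowers the slope by $H\cdot Q>0$. Hence, if $G$ and $E$ are torsion-free and
slope semistable of the same slope, then
\begin{equation}\label{vanishing}
\Ext^2(G,E)\cong\Hom(E,\theta G)^*=0 .
\end{equation}

If $\cE$ is a flat family of sheaves on $X$ parametrized by $T$, and $G$ is a
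sheaf on $X$, we write $\RHom_T(G,\cE)$ for the resulting perfect complex on
$T$.

\begin{lemma}\label{numerical}
Let $T$ be a smooth projective variety of dimension $m$, and let
$\alpha\in K_0(T)$. Then the degree of $c_m(\alpha-[\RHom_T(G,\cE)])$ depends
on $G$ only through its numerical class.
\end{lemma}

\begin{proof}
Let $V$ be a vector bundle on $T$. The \v Cech complex
$R\Gamma(T,\cE\otimes V)$ is a bounded complex on $X$. Its cohomology is
coherent, as one sees by resolving $\cE\otimes V$ by finite sums of sheaves
$\cO_X(-nH)\boxtimes\cO_T(-a)$. We have
\[
\chi\bigl(T,\RHom_T(G,\cE)\otimes V\bigr)
=\chi\bigl(G,R\Gamma(T,\cE\otimes V)\bigr),
\]
and the right side depends only on the numerical class of $G$. The classes
$\ch(V)\,\mathrm{td}(T)$ span the rational Chow ring of $T$. So by
Riemann--Roch, the numerical class of $G$ determines $\ch(\RHom_T(G,\cE))$
modulo numerical equivalence. Numerically trivial cycles form a graded ideal,
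and the lemma follows.
\end{proof}

\paragraph{Proof of Proposition \ref{pairs}.}
All pairs $(E,s)$ form a vector bundle of rank $\chi(L,v)$ over $\cM(v)$. A
map $s$ fails to generate exactly when it becomes zero in a nonzero quotient
of $E$ whose Hilbert polynomial is proportional to that of $E$. Only finitely
many polynomials can occur, and the vanishing of $s$ is a closed condition on
each relative Quot scheme. By Lemma \ref{families}(ii), the generating pairs
therefore form an open substack $P$. It is of finite type and smooth over
$\cM(v)$. It surjects onto $\cM(v)$ because surjections generate.

The kernel of a morphism in $\cS$ lies in $\cS$. Consequently:
\begin{equation}\label{rigid}
\text{if $s$ generates $E$, and $\phi\colon E\to E'$ in $\cS$ has
$\phi s=0$, then $\phi=0$.}
\end{equation}
So generating pairs have trivial automorphism group schemes, and $P$ is an
algebraic space with a universal pair.

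We check the valuative criteria over a complete discrete valuation ring $R$
with algebraically closed residue field and uniformizer $\pi$. Let $(\cE,s)$
and $(\cE',s')$ be $R$-points of $P$, and let $\phi$ be an isomorphism between
their generic fibers. Take the least $a\geq0$ such that $\pi^a\phi$ maps $\cE$
into $\cE'$. If $a>0$, the reduction of $\pi^a\phi$ is nonzero and kills $s$,
contrary to (\ref{rigid}). So $\phi$ extends over $R$, and so does
$\phi^{-1}$. Hence $P$ is separated.

Now take a generating pair over the fraction field of $R$. By Lemma
\ref{families}(iii) we may assume that its sheaf has a flat model $\cE_0$ with
semistable special fiber. After multiplying the model by a power of $\pi$, we
may also assume that $s$ takes values in $\cE_0$. We modify the model in the
manner of Langton \cite{Lt}. Given $\cE_j$, let $B_j$ be the smallest
subobject of $\cE_j/\pi\cE_j$ in $\cS$ through which $s$ factors. Let $F_j$ be
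the quotient, and put $\cE_{j+1}=\ker(\cE_j\to F_j)$. Then $s$ takes values in
$\cE_{j+1}$, and there is an exact sequence
\[
0\to F_j\xrightarrow{\ \pi\ }\cE_{j+1}/\pi\cE_{j+1}\to B_j\to0 .
\]
In particular the new special fiber is again in $\cS$. It suffices to show
that $F_j=0$ for some $j$.

By the minimality of $B_j$, the map $B_{j+1}\to B_j$ is onto. Hence
$\pi\colon F_j\to F_{j+1}$ is onto. Objects of $\cS$ have finite length. So if
no $F_j$ vanishes, we may renumber so that all these maps are isomorphisms of
nonzero sheaves. Then $\cE_0/\cE_j$ is flat over $R/\pi^j$ with special fiber
$F_0$, and $s$ vanishes in it. Consider the closed subscheme of the Quot
scheme of $\cE_0$, for the Hilbert polynomial of $F_0$, on which $s$ vanishes.
It is of finite type over $R$ and has an $R/\pi^j$-point for every $j$. Thus
$\pi$ is not nilpotent on it, and its generic fiber is nonempty. This
contradicts the assumption that $s$ generates the geometric generic fiber.
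\qed

\paragraph{Proof of Theorem \ref{stack}.}
Let $\cM'\subset\cM(v)$ be the open substack in the statement, so that
$\cM'=\cM(v)$ if $r>0$. We claim that
\begin{equation}\label{ext2}
\Ext^2(G,E)=0\qquad\text{for all $G$ in $\cM'$ and $E$ in $\cM(v)$.}
\end{equation}
For $r>0$ this is (\ref{vanishing}). For $r=0$, the sheaf $G$ is stable, so
every nonzero map $E\to G$ is an isomorphism. On the other hand $\theta G$ is
a proper subsheaf of $G$, since $G$ is transverse and
$\chi(\theta G)=\chi(G)-c_1\cdot Q$. So $\Hom(E,\theta G)=0$, and duality
gives the claim.

It follows that $\cM'$ is smooth, and that its preimage $P'\subset P$ is
smooth of pure dimension $d=\chi(L,v)-\chi(v,v)$. We need only show that $P'$
is connected.

Let $(\cE,s)$ be the universal pair on $P$. For a closed point $p=(G,t)$ of
$P'$, define
\[
V_p=\operatorname{Cone}\bigl(t^*\colon\RHom_P(G,\cE)\to\RHom_P(L,\cE)\bigr).
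\]
At any point $(E,s)$ of $P$, the map $\Hom(G,E)\to\Hom(L,E)$ is injective by
(\ref{rigid}). Moreover $\Ext^j(L,E)$ and $\Ext^{j+1}(G,E)$ vanish for
$j\geq1$, by the choice of $L$ and (\ref{ext2}). So $V_p$ is a vector bundle
of rank $d$ on all of $P$, and its fibers lie in exact sequences
\[
0\to\Hom(G,E)\to\Hom(L,E)\to V_p|_{(E,s)}\to\Ext^1(G,E)\to0 .
\]
The universal map $s$ gives a section $\sigma_p$ of $V_p$. This section
vanishes at $(E,s)$ if and only if $s=\phi t$ for some $\phi\colon G\to E$.
Such a $\phi$ is onto because $s$ generates. It is then an isomorphism because
$G$ and $E$ have the same Hilbert polynomial. So $p$ is the only zero of
$\sigma_p$.

Suppose that $P'$ has distinct components $P_1$ and $P_2$. By Proposition
\ref{pairs}, Chow's lemma and de Jong's theorem \cite{dJ}, there is a smooth
projective variety $T$ of dimension $d$ mapping onto the closure of $P_1$ in
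$P$. Choose $p_1\in P_1$ with finite preimage in $T$, and choose any
$p_2\in P_2$. On $T$, the section $\sigma_{p_1}$ has a finite nonempty zero
set, while $\sigma_{p_2}$ has no zeros. Therefore
\[
\deg c_d(V_{p_1}|_T)>0,\qquad \deg c_d(V_{p_2}|_T)=0 .
\]
These two numbers are equal by Lemma \ref{numerical}, applied with
$\alpha=[\RHom_T(L,\cE)]$. This contradiction proves the theorem. \qed

\paragraph{Proof of Theorem \ref{leaves}.}
Let $Y$ be a connected component of $M^s(v,N)$. By Lemma \ref{symplectic} it
is smooth, of even dimension $m$. We show that it contains every closed point
of $M^s(v,N)$.

\medskip\noindent\emph{Step 1: a complete family.}
The pairs with stable underlying sheaf form an open subspace of $P$ which maps
onto $M^s(v)$. Take a closed point of its fiber over the generic point of $Y$,
and form the closure in $P$. By Chow's lemma and resolution of singularities,
we obtain a smooth projective variety $T$ of dimension $m$ and a flat family
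$\cE$ of \emph{semistable} sheaves of class $v$ on $T$. The open set of $T$
where $\cE_t$ is stable is nonempty, and it maps dominantly to the closure of
$Y$ in $M^s(v)$. Special members of $\cE$ need not be stable or transverse.

For $G$ in $M^s(v,N)$, choose an isomorphism $G|_Q\cong N$. Lemma
\ref{duality} and adjunction give a triangle of perfect complexes on $T$,
\[
\RHom_T(G,\theta\cE)\to\RHom_T(G,\cE)\to C,\qquad
C=\RHom_{Q\times T/T}(N,Li^*\cE).
\]
The complex $C$ does not depend on $G$.

For any sheaf $E$, the map $\Ext^2(G,\theta E)\to\Ext^2(G,E)$ is dual to
\[
\Hom(E,\theta G)\to\Hom(\theta E,\theta G),\qquad
\psi\mapsto\psi\,\iota_E=\iota_{\theta G}\,\theta(\psi).
\]
The latter map is injective because $\theta G$ is transverse. So $C$ has no
cohomology in degrees $\geq2$, and $\cH^1(C)$ commutes with base change. After
replacing $T$ by a smooth projective modification, we may thus assume that
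\[
W=\cH^1(C)/\text{torsion}
\]
is locally free. There is a natural map $C\to W[-1]$. We define a perfect
complex $B_G$ by the triangle
\[
B_G\to\RHom_T(G,\cE)\to W[-1].
\]
Since $W$ is independent of $G$, Lemma \ref{numerical} shows that the number
\[
\gamma=\deg c_m(-[B_G])
\]
is the same for all $G$ in $M^s(v,N)$.

\medskip\noindent\emph{Step 2: the cohomology of $B_G$.}
Let $Z\subset T$ be a finite subscheme, and regard $\cE_Z$ as a sheaf on $X$.
Restrictions of complexes to $Z$ are understood to be derived. The complex
$B_G|_Z$ has cohomology only in degrees $0,1,2$, and
\begin{equation}\label{h0}
H^0(B_G|_Z)=\Hom(G,\cE_Z).
\end{equation}
Define $C'$ by a triangle $C'\to C\to W[-1]$. The octahedral axiom gives a
triangle
\[
\RHom_T(G,\theta\cE)\to B_G\to C'.
\]
We have $H^2(C'|_Z)=0$ because $\cH^1(C)\to W$ is onto. We also have
$H^1(C'|_Z)=0$ if $Z$ lies in the dense open set $T_0$ where $\cH^1(C)=W$. So
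there is a surjection
\begin{equation}\label{h2}
\Hom(\cE_Z,G)^*\cong\Ext^2(G,\theta\cE_Z)\longrightarrow H^2(B_G|_Z),
\end{equation}
which is an isomorphism if $Z\subset T_0$.

Since $G$ is stable and $\cE_t$ is semistable of the same class, a nonzero map
between them in either direction is an isomorphism. By (\ref{h0}) and
(\ref{h2}), the complex $B_G[1]$ is therefore a vector bundle outside the set
\[
\Sigma_G=\{t\in T:\cE_t\cong G\}.
\]

\medskip\noindent\emph{Step 3: a general point of $Y$.}
Take $G\in Y$ general. Then $\Sigma_G$ is a finite nonempty subset of $T_0$.
Near each $t\in\Sigma_G$ the family defines an \'etale map to $Y$, by generic
smoothness. The fiber of $B_G$ at $t$ has one-dimensional $H^0$ and $H^2$. Its
$H^1$ is the kernel of $\Ext^1(G,G)\to\Ext^1_Q(N,N)$, which has dimension $m$
by Lemma \ref{symplectic}. So $-[B_G]$ has rank $m-2$, and near $t$ the
complex $B_G$ has a minimal model
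\[
\cO_T\xrightarrow{\ a\ }\cO_T^m\xrightarrow{\ b\ }\cO_T
\]
in degrees $0,1,2$, with $a$ and $b$ vanishing at $t$.

Suppose for the rest of this step that $m\geq2$. Let $Z$ be any subscheme of
length two supported at $t$. As $T\to M^s(v)$ is unramified at $t$, the sheaf
$\cE_Z$ is a nonsplit extension of $G$ by $G$. Since $G$ is simple, both
$\Hom(G,\cE_Z)$ and $\Hom(\cE_Z,G)$ have dimension one. By (\ref{h0}) and
(\ref{h2}), neither $a$ nor $b$ vanishes on $Z$. Hence the entries of $a$
generate the maximal ideal of $t$, and so do those of $b$.

Let $\beta\colon T'\to T$ be the blowup of $\Sigma_G$, with exceptional
divisor $D$. Near $D$, the map $a$ extends to an inclusion of $\cO(D)$ as a
subbundle, and $b$ maps onto $\cO(-D)$. So $L\beta^*B_G$ has $\cH^0=0$ and
$\cH^2=\cO_D$. Its $\cH^1$ has torsion subsheaf $\cO_D(D)$, and the quotient
is a vector bundle $U$ of rank $m-2$ on $T'$. In $K_0(T')$ we obtain
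\[
-\beta^*[B_G]=[U]+[\cO_D(D)]-[\cO_D]=[U]+[\cO(D)]+[\cO(-D)]-2,
\]
and so
\[
c(U)=\beta^*c(-[B_G])\cdot(1+D^2+D^4+\cdots).
\]
Now $c_m(U)=0$, and $D$ annihilates the pullbacks of classes of positive
codimension. Since $m$ is even, the terms of degree $m$ give
\[
\gamma=-\deg D^m=\#\Sigma_G>0 .
\]

\medskip\noindent\emph{Step 4: a point outside $Y$.}
Suppose that $G'$ lies in $M^s(v,N)$ but not in $Y$. Since $Y$ is closed in
$M^s(v,N)$, the point $G'$ is not in the closure of $Y$ in $M^s(v)$. Thus
$\Sigma_{G'}$ is empty, and $B_{G'}[1]$ is a vector bundle on all of $T$. Its
rank is $-\chi(v,v)-\rk W$, which equals $m-2$ by Step 3. This is impossible
if $m=0$. If $m\geq2$, it gives $\gamma=0$, contrary to Step 3. Hence
$M^s(v,N)=Y$. \qed

\section{Boundedness of Semistable Sheaves}

It remains to show that $\cM(v)$ is of finite type, which \cite{R1} provides
in ranks $0$ and $1$. We specialize to a finite field, a device that Rains
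uses in \cite{R1} for other purposes. It relies on the following result.

\begin{lemma}[{\cite[\S\S3, 7, 9]{R1}}]\label{order}
Let $X_0$ be a noncommutative rationally ruled surface over
$\overline{\mathbf F}_p$. Then the coherent sheaves on $X_0$ are the coherent
modules over a maximal order $\cA$ on a smooth projective surface $Z$, with
the same notion of dimension. A very ample divisor $A_Z$ on $Z$ pulls back to
an ample class $A$ on $X_0$. The $A$-slope of a torsion-free sheaf is an
increasing affine function of the $A_Z$-slope of the underlying
$\cO_Z$-module.
\end{lemma}

The given class $H$ need not remain ample after specialization. So we first
treat one particular polarization, and then pass to $H$ by the standard
analysis of walls (cf.\ \cite[\S4.C]{HL}).

\begin{lemma}\label{bounded}
For all $X$, $H$ and $v$, the stack $\cM(v)$ is of finite type.
\end{lemma}

\begin{proof}
By Lemma \ref{families}(iv) we may assume that $r>0$. The data defining $X$
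descend to a family $\cX$ over a finitely generated subring $R\subset k$. Let
$x$ be a closed point of $\Spec R$, let $X_0$ be the geometric fiber over $x$,
and take $Z$, $\cA$ and $A$ as in Lemma \ref{order}. Effective classes on $X$
stay effective on $X_0$, as one sees by taking flat limits. So $A$ is also
ample on $X$.

\medskip\noindent\emph{Step 1: the surface $X_0$.}
Let $E$ be an $A$-semistable sheaf of class $v$ on $X_0$. Its Hilbert
polynomial on $Z$ is $\chi(\cA(-nA_Z),E)$, which depends only on $v$. Choose
$a$ such that $\cA(aA_Z)$ is globally generated as an $\cO_Z$-module. Let
$F\subset E$ be the maximal destabilizing $\cO_Z$-submodule. The
$\cA$-submodule $F'$ generated by $F$ is a quotient of a sum of copies of
$F(-aA_Z)$. Taking slopes on $Z$, we find as in \cite[\S3]{Si} that
\[
\mu(F)-aA_Z^2\leq\mu(F')\leq\mu(E).
\]
Langer's theorem \cite[\S4]{La} says that torsion-free sheaves on $Z$ with
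fixed Hilbert polynomial and with $\mu_{\max}$ bounded above form a bounded
family. Hence all our sheaves $E$ are quotients of one sheaf
$\cA(-nA_Z)^{\oplus b}$. They are bounded by Lemma \ref{families}(ii).

\medskip\noindent\emph{Step 2: the surface $X$ with polarization $A$.}
Let $\cC$ be the stack of sheaves of class $v$ on the fibers of $\cX$. By
Step 1, there is a quasi-compact open substack $\mathcal U\subset\cC$
containing the $A$-semistable locus of the fiber over $x$. We claim that
$\mathcal U$ contains the point defined by any $A$-semistable sheaf of class
$v$ on $X$.

This is clear if $R$ is a field. Otherwise, represent the point by a sheaf
over a finitely generated extension of the fraction field of $R$. That
extension is the fraction field of a discrete valuation ring dominating the
local ring of $x$ \cite[7.1.7]{EGA}. By Lemma \ref{families}(iii), our point
specializes to a semistable point over $x$. The latter lies in $\mathcal U$,
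and $\mathcal U$ is open, so the claim follows. Thus the $A$-semistable
sheaves on $X$ of any fixed class are bounded.

\medskip\noindent\emph{Step 3: change of polarization.}
Let $I$ be the segment from $A$ to $H$. We prove by induction on $r$ that the
torsion-free sheaves of class $v$ which are slope semistable for some rational
class in $I$ are bounded. This implies the lemma.

Consider an exact sequence $0\to F\to E\to G\to0$ of sheaves of positive ranks
$r'$, $r$ and $r''$, and put $\xi_F=r\,c_1(F)-r'c_1(E)$. Riemann--Roch gives
\begin{equation}\label{discriminant}
\frac{\chi(E,E)}{r}=\frac{\chi(F,F)}{r'}+\frac{\chi(G,G)}{r''}
+\frac{\xi_F^2}{r\,r'r''}.
\end{equation}
If $F$ and $G$ have the same slope for an ample class, then $\xi_F^2\leq0$ by
Lemma \ref{duality}(ii). A slope semistable sheaf $F$ has a filtration whose
factors $S$ are Gieseker stable of the same slope. Each factor has
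$\chi(S,S)\leq1$ by (\ref{vanishing}). Repeated use of (\ref{discriminant})
therefore shows that
\begin{equation}\label{bogomolov}
\chi(F,F)\leq(\rk F)^2\qquad\text{for slope semistable $F$.}
\end{equation}

Now let $E$ have class $v$ and be slope semistable for a rational $H'\in I$.
Those $E$ which are slope stable for $A$ are bounded by Step 2. This includes
the case $r=1$. We claim that any other $E$ is strictly slope semistable for
some rational $H''\in I$.

To see this, we may assume that $E$ is slope stable for $H'$. For saturated
$F\subset E$ with $0<\rk F<r$, set $a_F=\xi_F\cdot A$ and
$b_F=-\xi_F\cdot H'$. The integers $a_F$ are bounded above, and at least one
is nonnegative. The numbers $b_F$ are positive and have bounded denominators.
So $a_F/b_F$ attains a nonnegative maximum at some $F$. The point $H''$ of $I$
on the ray through $b_FA+a_FH'$ has the required property.

Thus $E$ is an extension of sheaves $G$ and $F$ of smaller rank which are
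slope semistable for $H''$, with $\xi_F\cdot H''=0$. By (\ref{discriminant})
and (\ref{bogomolov}), the number $-\xi_F^2$ is bounded above in terms of $v$.
The intersection form is negative definite on $(H'')^\perp$, uniformly for
$H''$ in the compact set $I$. So there are only finitely many possibilities
for $\xi_F$, and hence for $(\rk F,c_1(F))$. The same two formulas bound
$\chi(F,F)$ above and below. Together with the rank and $c_1$, this number
determines the class of $F$. So the classes of $F$ and $G$ lie in a finite
set, and by induction $F$ and $G$ range over bounded families. By Lemma
\ref{families}(i) their extensions are quotients of a fixed sheaf. They are
therefore bounded as well.
\end{proof}

\end{document}
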